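\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sM}{s\mathcal{M}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sm}{\mathbf{s}}
\newcommand{\pp}{\mathbin{\square}}

\newtheorem{thm}{\bf T{\footnotesize HEOREM}}[section]
\newtheorem{lema}[thm]{\bf L{\footnotesize EMMA}}
\newtheorem{prop}[thm]{\bf P{\footnotesize ROPOSITION}}
\newtheorem{cor}[thm]{\bf C{\footnotesize OROLLARY}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\bf D{\footnotesize EFINITION}}
\newtheorem{obs}[thm]{\bf R{\footnotesize EMARK}}
\newtheorem{ejs}[thm]{\bf E{\footnotesize XAMPLES}}

\begin{document}

\title{Existence of the canonical model structure on simplicial objects}
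\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The standard way of making a model category $\M$ simplicial is to localize the simplicial objects of $\M$ at the maps inverted by the homotopy colimit. Dugger and Rezk--Schwede--Shipley constructed this \textit{canonical} model structure for left proper $\M$, under additional hypotheses. We solve the existence problem for all combinatorial $\M$: the structure exists if and only if every forgetful functor $A/\M\rightarrow\M$ preserves homotopy colimits of simplicial objects. Consequently it exists for the simplicial models of any algebraic theory and for differential graded algebras over any commutative ring. For DG-categories over $k$, it exists if and only if every $k$-module is flat. We also prove that the canonical structure is simplicial whenever it exists, and that it fails to exist for a certain proper simplicial model category.
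\end{abstract}

\section*{Introduction}

Let $\M$ be a model category. The category $\sM$ of simplicial objects of $\M$ is always enriched over simplicial sets. A map of $\sM$ is a \textit{realization equivalence} if it induces an equivalence of homotopy colimits, and inverting these maps gives back the homotopy theory of $\M$. It is therefore natural to look for a model structure on $\sM$ with these weak equivalences and with the Reedy cofibrations. It is known as the \textit{canonical}, or \textit{hocolim}, model structure.

It was introduced to address a question of Hovey \cite[8.9]{Hov}, who asked whether every model category is Quillen equivalent to a simplicial one. Dugger \cite{D1} constructed it when $\M$ is left proper and either combinatorial or cellular. Rezk, Schwede and Shipley \cite{RSS} constructed it when $\M$ is left proper, cofibrantly generated and satisfies their `realization axiom'. They also showed that, if it exists and is simplicial, one can replace Quillen adjunctions by simplicial ones and prove the uniqueness of simplicial enrichments. Both papers leave undecided whether the canonical structure exists in general.

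Without left properness, a left Bousfield localization of a combinatorial model category still exists as a semi-model category \cite{Ba,BW,He}. It need not be a model category, as shown by examples in \cite{V} and \cite{He}. These results do not say what happens for the particular localization above. As far as we know, there was no example of a model category without canonical structure, nor a necessary and sufficient condition for its existence.

We give both. Say that $\M$ is \textit{realization proper} if, for every object $A$, the forgetful functor $A/\M\rightarrow\M$ preserves homotopy colimits of simplicial objects. In section 2 we prove that this holds exactly when every simplicial object has a suitable homotopically constant replacement. The replacement is built as a homotopy colimit in an undercategory, by a variant of the singular functor of \cite{MV}. No smallness assumption is needed for this. In section 3 we deduce the main result.

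\medskip\noindent{\bf T{\footnotesize HEOREM} \ref{main}} \textit{Let $\M$ be a combinatorial model category. The canonical model structure on $\sM$ exists if and only if $\M$ is realization proper. In that case it is combinatorial and simplicial.}\medskip

The next two sections apply the criterion in each direction. In section 4 we show that it is satisfied when homotopy colimits of simplicial objects are computed by an exact `simple' functor, such as the diagonal or the total complex. This yields the canonical structure for
\begin{itemize}
\item simplicial models of an arbitrary algebraic theory,
\item differential graded algebras over an arbitrary commutative ring, and more generally over any admissible operad of chain complexes.
\end{itemize}
These categories are in general not left proper. In section 5 we prove that left properness is the conjunction of realization properness and a condition on coproducts. This condition holds for DG-categories, and we obtain the following.

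\medskip\noindent{\bf T{\footnotesize HEOREM} \ref{dgcat}} \textit{Let $\M$ be the model category of small DG-categories over a commutative ring $k$. The canonical model structure on $\sM$ exists if and only if every $k$-module is flat. In particular, it does not exist for $k=\mathbb{Z}$.}\medskip

Section 6 shows that the size hypothesis in theorem \ref{main} cannot be dropped.

\medskip\noindent{\bf T{\footnotesize HEOREM} \ref{large}} \textit{There is a proper simplicial model category $\M$, with functorial factorizations, such that the canonical model structure on $\sM$ does not exist.}\medskip

Our negative results concern the canonical construction only, and are not counterexamples to Hovey's question. For instance, every combinatorial model category has some simplicial replacement \cite{D2}.

\section{Simplicial objects in a model category}

Model categories are locally small, and have small limits and colimits. We write $\N_\infty$ for the $\infty$-category obtained from a model category $\N$ by inverting its weak equivalences. A functor that preserves weak equivalences and the functor it induces will be denoted by the same letter. We use the following facts from \cite[chapter 7]{Ci}.\\[0.1cm]
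$\mathbf{(F\,1)}$ $\N_\infty$ has small limits and colimits, and its homotopy category is $\Ho\,\N$. A Quillen adjunction induces an adjunction of $\infty$-categories.\\[0.1cm]
$\mathbf{(F\,2)}$ The localization of $s\N$ at the level equivalences is $\Fun(\Delta^{\op},\N_\infty)$.\\[0.1cm]
$\mathbf{(F\,3)}$ $\N_\infty$ is also the localization of the subcategory of fibrant objects of $\N$.\\[0.1cm]
$\mathbf{(F\,4)}$ If $A$ is cofibrant, then $(A/\N)_\infty\rightarrow(\N_\infty)_{A/}$ is an equivalence.\\[0.1cm]
The cofibrancy of $A$ is essential in $\mathbf{(F\,4)}$.

Fix a model category $\M$ and give $\sM$ the Reedy model structure. Let $c:\M\rightarrow\sM$ be the constant functor, and let $|X|$ be the colimit in $\M_\infty$ of $X\in\sM$. If $K$ is a simplicial set, put
$$(X\otimes K)_n=\coprod_{K_n}X_n,\qquad X(K)=\lim_{\Delta[n]\rightarrow K}X_n,\qquad (X^K)_n=X(K\times\Delta[n]).$$
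Then $-\otimes K$ is left adjoint to $(-)^K$. A \textit{simplicial homotopy} between maps $X\rightarrow Y$ is a map $X\rightarrow Y^{\Delta[1]}$ with those two ends.

Let $j:K\rightarrow L$ be a monomorphism of simplicial sets. If $i$ is a Reedy cofibration, so is the pushout product $i\pp j$, and it is a level equivalence if $i$ is \cite[sections 2 and 7]{RSS}. Equivalently, for each Reedy fibration $p:Z\rightarrow Z'$ the map
\begin{equation}\label{corner}
\langle j,p\rangle:Z^L\longrightarrow Z^K\times_{Z'^K}Z'^L
\end{equation}
is a Reedy fibration, and it is a level equivalence if $p$ is.

\begin{defi}
A simplicial object is \textit{homotopically constant} if all its structure maps are weak equivalences. It is \textit{local} if it is moreover Reedy fibrant. A \textit{local fibration} is a Reedy fibration between local objects.

A map $f$ of $\sM$ is a \textit{realization equivalence} if $|f|$ is invertible. We denote by $\W$ the class of realization equivalences.
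\end{defi}

The functor $|-|$ is left adjoint to $c$ on $\infty$-categories, and $cZ_0\rightarrow Z$ is a level equivalence if $Z$ is homotopically constant. Hence $f\in\W$ if and only if $f$ induces a bijection on the morphisms to each local object in the Reedy homotopy category. In particular, a realization equivalence between homotopically constant objects is a level equivalence.

\begin{defi}\cite[3.1]{RSS}
A model structure on $\sM$ is \textit{canonical} if its cofibrations are the Reedy cofibrations, its fibrant objects are the local objects, and every level equivalence is a weak equivalence.
\end{defi}

There is at most one such structure. If it exists, its class of weak equivalences is $\W$, its fibrations between fibrant objects are the local fibrations, and $c$ is a left Quillen equivalence \cite[3.1 and 3.9]{RSS}.

\begin{lema}\label{local}
\textbf{a)} If $p$ is a local fibration and $j$ is a monomorphism, then $\langle j,p\rangle$ is a local fibration. It is a level equivalence if $j$ is anodyne.\\
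\textbf{b)} A Reedy fibrant object $Z$ is local if and only if $Z^{\Delta[1]}\rightarrow Z^{\{0\}}$ is a level equivalence.
\end{lema}

\begin{proof}
A local object $Z$ is a simplicial resolution of $Z_0$, so $Z(-)$ sends anodyne maps to trivial fibrations \cite[chapter 16]{Hi}. Applied to $K\times\{v\}\rightarrow K\times\Delta[n]$, this shows that $Z^K$ is local. The target of (\ref{corner}) is Reedy fibrant, and in each degree it is a pullback of fibrant objects along a fibration. So it is local too. If $j$ is anodyne, then $Z^L\rightarrow Z^K$ and $Z'^L\rightarrow Z'^K$ are level-wise trivial fibrations, and $\langle j,p\rangle$ is a level equivalence by 2-out-of-3. This proves \textbf{a)} and one half of \textbf{b)}.

Suppose that $Z^{\Delta[1]}\rightarrow Z^{\{0\}}$ is a level equivalence. Then so is $Z\rightarrow Z^{\Delta[1]}$, and the two restrictions $Z(\Delta[n]\times\Delta[1])\rightarrow Z_n$ agree in $\Ho\,\M$. There is a homotopy from the constant map $\Delta[n]\rightarrow\{0\}\subseteq\Delta[n]$ to the identity. Therefore the maps $Z_n\rightarrow Z_0$ and $Z_0\rightarrow Z_n$ are mutually inverse in $\Ho\,\M$, and $Z$ is homotopically constant.
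\end{proof}

For $B\in\sM$, the undercategory $B/\sM$ inherits a model structure from the Reedy one. We write $[-,-]_B$ for the morphisms in its homotopy category. An object of $B/\sM$ is called local if it is so in $\sM$. If $Z\in B/\sM$, then $Z^K$ is under $B$ through $Z\rightarrow Z^K$. By the lemma, $Z^{\Delta[1]}$ is a path object of $Z$ in $B/\sM$ when $Z$ is local.

\begin{lema}\label{homotopy}
Let $f,g:P\rightarrow Q$ be maps of $B/\sM$ which are simplicially homotopic under $B$. Then $f^\ast=g^\ast:[Q,Z]_B\rightarrow[P,Z]_B$ for each local $Z$.
\end{lema}

\begin{proof}
Choose trivial fibrations $P'\rightarrow P$ and $q:Q'\rightarrow Q$ in $B/\sM$ with cofibrant sources, and lift $f,g$ to $f',g':P'\rightarrow Q'$. The map $\langle\partial\Delta[1]\rightarrow\Delta[1],q\rangle$ is a trivial fibration, so the given homotopy lifts to a simplicial homotopy $h$ under $B$ from $f'$ to $g'$. For any $u:Q'\rightarrow Z$, the map $u^{\Delta[1]}h$ is a right homotopy from $uf'$ to $ug'$.
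\end{proof}

\begin{cor}\label{contraction}
Simplicial homotopy equivalences are in $\W$. For every $X\in\sM$, the map $X\rightarrow X^{\Delta[m]}$ is in $\W$, and $[X^{\Delta[m]},Z]_X$ is a point for each local $Z\in X/\sM$.
\end{cor}

\begin{proof}
The first assertion is the lemma with $B$ the initial object. The contraction of $\Delta[m]$ onto $\{0\}$ makes $X\rightarrow X^{\Delta[m]}$ a simplicial homotopy equivalence under $X$. Now apply the first assertion, and the lemma with $B=X$.
\end{proof}

\section{Local replacements}

Let $A\in\M$, and let $U_A:A/\M\rightarrow\M$ be the forgetful functor. The model categories $s(A/\M)$ and $cA/\sM$ coincide, since they have the same fibrations and weak equivalences. A map in this category may be a realization equivalence in two senses, according to whether homotopy colimits are taken in $A/\M$ or in $\M$.

\begin{defi}
The model category $\M$ is \textit{realization proper} if, for every $A\in\M$, the functor $U_A:(A/\M)_\infty\rightarrow\M_\infty$ preserves colimits indexed by $\Delta^{\op}$.
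\end{defi}

Equivalently, each $U_A$ sends the realization equivalences of $s(A/\M)$ into $\W$. One implication is clear. For the other, apply $U_A$ to the unit $X\rightarrow c|X|$, which by $\mathbf{(F\,2)}$ is represented by a realization equivalence of $s(A/\M)$.

We borrow the following terminology from the theory of weak model categories \cite{He}.

\begin{defi}
A map of $\sM$ is \textit{acyclic} if it is a Reedy cofibration with the left lifting property with respect to all local fibrations. A \textit{local replacement} of $X$ is an acyclic map $X\rightarrow S$ which belongs to $\W$ and has local target.
\end{defi}

Acyclic maps include the trivial Reedy cofibrations, and are closed under retracts, pushouts and transfinite compositions. A map to a local object extends along any acyclic map. Note that we do not claim that acyclic maps are in $\W$.

\begin{lema}\label{acyclic}
\textbf{a)} Let $X\rightarrow Y$ be an acyclic map between cofibrant objects of $B/\sM$. Then $[Y,Z]_B\rightarrow[X,Z]_B$ is bijective for each local $Z$.\\
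\textbf{b)} If $X\rightarrow S$ and $X\rightarrow T$ are acyclic maps with local targets, there is a level equivalence $S\rightarrow T$ under $X$.
\end{lema}

\begin{proof}
Lifting against $Z\rightarrow\ast$ gives surjectivity in \textbf{a)}, and lifting against the local fibration $Z^{\Delta[1]}\rightarrow Z\times Z$ gives injectivity. Taking $B=X$, we see that $S$ and $T$ are both initial among the local objects of $\Ho(X/\sM)$. So they are isomorphic. Since they are fibrant and cofibrant in $X/\sM$, the isomorphism is represented by a map.
\end{proof}

\begin{prop}\label{key}
A model category $\M$ is realization proper if and only if every object of $\sM$ has a local replacement.
\end{prop}

\begin{proof}
Assume first that local replacements exist. Let $f:X\rightarrow Y$ be a realization equivalence of $s(A/\M)$. We must show that $U_Af\in\W$, and we may suppose that $X$ and $Y$ are cofibrant in $cA/\sM$. Choose local replacements $X\rightarrow S$ and $Y\rightarrow T$, and extend $f$ to $g:S\rightarrow T$. By lemma \ref{acyclic} \textbf{a)} with $B=cA$, both replacements are realization equivalences of $s(A/\M)$. Hence so is $g$. As $S$ and $T$ are homotopically constant, $g$ is a level equivalence. The two replacements also lie in $\W$, so $U_Af\in\W$.

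Conversely, assume that $\M$ is realization proper. Fix $X\in\sM$, put $\N=X/\sM$, and let $V:\N\rightarrow\sM$ be the forgetful functor. The objects
$$P_m=X^{\Delta[m]}$$
form a simplicial object of $\N$, and $P_0=X$ is initial. Represent its colimit in $\N_\infty$ by a fibrant and cofibrant object of $\N$. This is a Reedy cofibration $\iota:X\rightarrow S$ with $S$ Reedy fibrant. We prove that $\iota$ is a local replacement.

\textit{Step 1. The functor $V:\N_\infty\rightarrow(\sM)_\infty$ preserves colimits indexed by $\Delta^{\op}$.} The evaluation $\ev_n:\N\rightarrow X_n/\M$ has a right adjoint, given by right Kan extension. It preserves weak equivalences, and also cofibrations, because Reedy cofibrations are level-wise cofibrations. By $\mathbf{(F\,1)}$ it induces a functor that preserves colimits. By hypothesis, then, $\ev_nV=U_{X_n}\ev_n$ preserves colimits indexed by $\Delta^{\op}$. The claim follows, since colimits in $(\sM)_\infty$ are computed level-wise by $\mathbf{(F\,2)}$.

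\textit{Step 2. The object $S$ is local, and $\iota\in\W$.} We have
$$(P_m)_n=X(\Delta[m]\times\Delta[n])=(X^{\Delta[n]})_m.$$
By step 1, the degeneracy $S_0\rightarrow S_n$ is identified with $|X|\rightarrow|X^{\Delta[n]}|$. This is invertible by corollary \ref{contraction}, so $S$ is homotopically constant. Step 1 also shows that $|S|$ is the colimit of the diagram $[m]\mapsto|P_m|$, and that $|\iota|$ is the coprojection from $|P_0|$. All the maps of this diagram are invertible, again by corollary \ref{contraction}. Since $\Delta^{\op}$ is weakly contractible, $|\iota|$ is invertible.

\textit{Step 3. For each local $Z\in\N$, the set $[S,Z]_X$ is a point.} Since $V$ is right Quillen, the homotopically constant objects of $\N_\infty$ are closed under limits. In particular, the cotensor in $\N_\infty$ of $Z$ by any space $K$ is represented by a local object. Applying corollary \ref{contraction} to this object, we find that there is exactly one homotopy class of maps from $K$ to $\Map_{\N_\infty}(P_m,Z)$. So this mapping space is contractible, and then so is
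$$\Map_{\N_\infty}(S,Z)\simeq\lim_{[m]\in\Delta}\Map_{\N_\infty}(P_m,Z).$$

\textit{Step 4. The map $\iota$ is acyclic.} A lifting problem between $\iota$ and a local fibration $p:Z\rightarrow Z'$ makes $p$ a fibration of $\N$, and provides a map $v:S\rightarrow Z'$ of $\N$. By step 3 there is a map $g:S\rightarrow Z$ in $\N$, and $pg$ is homotopic to $v$ in $\N$. As $S$ is cofibrant, a left homotopy from $pg$ to $v$ lifts along $p$ to one starting at $g$. Its other end solves the lifting problem.
\end{proof}

\begin{prop}\label{trivcof}
If $\M$ is realization proper, a Reedy cofibration is acyclic if and only if it is in $\W$.
\end{prop}

\begin{proof}
Let $i:X\rightarrow Y$ be a Reedy cofibration and $X\rightarrow S$ a local replacement.

Suppose that $i$ is acyclic, and take a local replacement $Y\rightarrow T$. The composition $X\rightarrow T$ is acyclic, so by lemma \ref{acyclic} \textbf{b)} it is $X\rightarrow S$ followed by a level equivalence. Hence it is in $\W$, and so is $i$.

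Suppose now that $i\in\W$, and take a local replacement $S\sqcup_XY\rightarrow T$. The map $Y\rightarrow T$ is acyclic, so it is in $\W$ by the previous paragraph. Therefore the Reedy cofibration $S\rightarrow T$ is in $\W$. Its source and target are local, so it is a level equivalence. It follows that $X\rightarrow T$ is acyclic. Given a lifting problem between $i$ and a local fibration $Z\rightarrow Z'$, extend $Y\rightarrow Z'$ along $Y\rightarrow T$. Solve the resulting problem for $X\rightarrow T$, and restrict the solution to $Y$.
\end{proof}

\section{The existence theorem}

We begin with what holds for an arbitrary model category. Call a map of $\sM$ a \textit{$\W$-fibration} if it has the right lifting property with respect to the Reedy cofibrations that belong to $\W$.

\begin{thm}\label{general}
Let $\M$ be a model category. The canonical model structure on $\sM$ exists if and only if the following two conditions hold.\\
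\textbf{I.} $\M$ is realization proper.\\
\textbf{II.} Every map of $\sM$ factors as a Reedy cofibration in $\W$ followed by a $\W$-fibration.\\
Whenever it exists, the canonical model structure is simplicial.
\end{thm}

\begin{proof}
If the structure exists, \textbf{II} is one of its factorizations. Its fibrant replacements are local replacements, because local fibrations are fibrations. So \textbf{I} holds by proposition \ref{key}.

Assume \textbf{I} and \textbf{II}. The class $\W$ is closed under retracts and satisfies 2-out-of-3. A trivial Reedy fibration is a $\W$-fibration and lies in $\W$. Conversely, let $p\in\W$ be a $\W$-fibration, and write $p=qi$ with $i$ a Reedy cofibration and $q$ a trivial Reedy fibration. Then $i\in\W$, so $p$ is a retract of $q$. Thus $\W$, the Reedy cofibrations and the $\W$-fibrations form a model structure. Local objects are fibrant by proposition \ref{trivcof}. A fibrant object is a retract of its local replacement, hence it is local.

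For the last statement, let $i$ be a Reedy cofibration and $j$ a monomorphism of simplicial sets. We know that $i\pp j$ is a Reedy cofibration. It lifts against a local fibration $p$ if and only if $i$ lifts against $\langle j,p\rangle$. By lemma \ref{local} \textbf{a)}, this is so if $i$ is acyclic or $j$ is anodyne. The acyclic maps are the trivial cofibrations by proposition \ref{trivcof}, so Quillen's axiom SM7 holds.
\end{proof}

For combinatorial model categories, \textbf{I} implies \textbf{II}. We will use Smith's theorem \cite[2.2]{Ba}, which reads as follows. Let $\mc{C}$ be a locally presentable category, $I$ a set of maps, and $\mrm{E}$ an accessible and accessibly embedded full subcategory of the category of arrows of $\mc{C}$. Assume that $\mathrm{E}$ satisfies 2-out-of-3 and contains the $I$-injective maps, and that the $I$-cofibrations in $\mathrm{E}$ are closed under pushouts and transfinite compositions. Then the $I$-cofibrations and $\mathrm{E}$ are the cofibrations and weak equivalences of a combinatorial model structure.

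\begin{thm}\label{main}
For a combinatorial model category $\M$, the following are equivalent.\\
i) The canonical model structure on $\sM$ exists.\\
ii) There is a model structure on $\sM$ with weak equivalences $\W$, in which every Reedy cofibration is a cofibration.\\
iii) $\M$ is realization proper.\\
In this case the canonical model structure is combinatorial and simplicial.
\end{thm}

\begin{proof}
The Reedy structure is combinatorial. Let $I$ and $J_0$ be sets of generating cofibrations and trivial cofibrations for it, and put
$$J=J_0\cup\{\,i\pp(\{0\}\rightarrow\Delta[1])\ :\ i\in I\,\}.$$
By lemma \ref{local}, the maps of $J$ are acyclic and the $J$-injective objects are the local ones. The maps of $J$ also lie in $\W$. Indeed, if $i:P\rightarrow Q$, the contraction of $\Delta[1]$ onto $\{0\}$ deforms both $Q\otimes\Delta[1]$ and $Q\sqcup_P(P\otimes\Delta[1])$ onto $Q$, and corollary \ref{contraction} applies. The small object argument gives an accessible functor $R:\sM\rightarrow\sM$ with local values, and a natural relative $J$-cell complex $X\rightarrow RX$. This map is acyclic.

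It is clear that \textit{i}) implies \textit{ii}). In a model structure as in \textit{ii}), the maps of $J$ are trivial cofibrations, so $X\rightarrow RX$ is in $\W$. It is then a local replacement, and \textit{iii}) follows from proposition \ref{key}.

Assume \textit{iii}). By proposition \ref{trivcof}, the Reedy cofibrations in $\W$ are the acyclic maps. So they are closed under pushouts and transfinite compositions, and they include the maps $X\rightarrow RX$. It follows that $f\in\W$ if and only if $Rf$ is a level equivalence. The weak equivalences of a combinatorial model category are accessible and accessibly embedded \cite[A.2.6.6]{L1}, and this property passes to inverse images under accessible functors \cite[2.50]{AR}. Hence Smith's theorem applies to $I$ and $\W$. The resulting combinatorial model structure provides condition \textbf{II}, and theorem \ref{general} finishes the proof.
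\end{proof}

\begin{obs}\label{robust}
The Reedy cofibrations are generated by the maps $ci\pp(\partial\Delta[n]\rightarrow\Delta[n])$, with $i$ a cofibration of $\M$. So \textit{ii}) holds for any model structure with weak equivalences $\W$ that is simplicial for $\otimes$ and makes $c$ a left Quillen functor. When $\M$ is not realization proper, no other choice of cofibrations can produce such a structure.
\end{obs}

\section{Model categories with a simple functor}

The next definition is a weakening of the axioms of a simplicial descent category, due to Rodr\'iguez Gonz\'alez \cite{R1}. We omit all axioms on coproducts, since these fail in our examples. For simplicial descent categories, the relation between simple functors and homotopy colimits is established in \cite{R2}.

\begin{defi}
Let $\sm:\sM\rightarrow\M$ be a functor, and $\lambda_A:A\rightarrow\sm(cA)$ a natural weak equivalence. A map $f$ is an \textit{$\sm$-equivalence} if $\sm f$ is a weak equivalence. We say that $\sm$ is a \textit{simple functor} if the following hold.\\[0.1cm]
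$\mathbf{(D\,1)}$ Level equivalences and simplicial homotopy equivalences are $\sm$-equivalences.\\[0.1cm]
$\mathbf{(D\,2)}$ Let $F$ be a map of bisimplicial objects such that $F_{m,\bullet}$ is an $\sm$-equivalence for all $m$. Then the map $[n]\mapsto\sm(F_{\bullet,n})$ is an $\sm$-equivalence.
\end{defi}

\begin{prop}\label{simple}
If a model category $\M$ has a simple functor $\sm$, then $\W$ is the class of $\sm$-equivalences, and $\M$ is realization proper.
\end{prop}

\begin{proof}
Define $L:\sM\rightarrow\sM$ by $(LX)_n=\sm(X^{\Delta[n]})$. The projections $\Delta[m]\times\Delta[n]\rightarrow\Delta[n]$ induce a map of bisimplicial objects
$$F_{m,n}:X_n\longrightarrow X(\Delta[m]\times\Delta[n]).$$
Let $\eta_X:X\rightarrow LX$ be given in degree $n$ by $\sm(F_{\bullet,n})\lambda_{X_n}$. We note three properties.

First, $LX$ is homotopically constant with $(LX)_0=\sm X$, because $X\rightarrow X^{\Delta[n]}$ is a simplicial homotopy equivalence. Second, $\eta_X$ is a level equivalence if $X$ is local. Indeed, $X^{\Delta[n]}$ is then local, so $F_{\bullet,n}:cX_n\rightarrow X^{\Delta[n]}$ is a level equivalence. Third, $\eta_X$ is always an $\sm$-equivalence. This follows from $\mathbf{(D\,1)}$ and $\mathbf{(D\,2)}$, since $F_{m,\bullet}$ is the map $X\rightarrow X^{\Delta[m]}$.

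Each functor $(-)^K$ is right Quillen for the Reedy structure, so $L$ preserves level equivalences between Reedy fibrant objects. By $\mathbf{(F\,3)}$, $L$ and $\eta$ descend to $(\sM)_\infty$. There $\ev_0L\simeq\sm$, and the three properties say that $\eta L$ and $L\eta$ are invertible and that the essential image of $L$ consists of the constant objects. By \cite[5.2.7.4]{L1}, $L$ is the reflection onto them, that is, $L\simeq c|-|$. Hence $\W$ is the class of $\sm$-equivalences.

If $X\in s(A/\M)$, then $\sm X$ is under $A$ through $A\rightarrow\sm(cA)\rightarrow\sm X$. This defines a simple functor on $A/\M$, since $U_A$ creates weak equivalences and commutes with $(-)^K$. By the first part, applied to $A/\M$, the realization equivalences of $s(A/\M)$ are again the $\sm$-equivalences. So $U_A$ sends them into $\W$.
\end{proof}

\begin{cor}\label{positive}
If $\M$ is a combinatorial model category with a simple functor, the canonical model structure on $\sM$ exists. It is simplicial, combinatorial and Quillen equivalent to $\M$.
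\end{cor}

\begin{ejs}\label{examples}\mbox{}\\
\indent\textbf{Simplicial algebras:} Let $\M$ be the category of simplicial models of a finitary, possibly many-sorted, algebraic theory, with Quillen's model structure. The diagonal is a simple functor. Indeed, $\mathbf{(D\,1)}$ is checked on the underlying bisimplicial sets, and $\mathbf{(D\,2)}$ follows from it because the two iterated diagonals coincide. These model categories need not be left proper \cite{Re,V}.

\textbf{Algebras over operads:} Let $k$ be a commutative ring, and $\mc{O}$ an operad of unbounded chain complexes of $k$-modules. Assume that $\mc{O}$ is \textit{admissible}, that is, quasi-isomorphisms and surjections are the weak equivalences and fibrations of a model structure on $\mc{O}$-algebras. This structure is combinatorial. Let $\sm$ be the normalized total complex, formed with direct sums. The shuffle map makes it lax symmetric monoidal, so it sends simplicial $\mc{O}$-algebras to $\mc{O}$-algebras, and $\sm(cA)=A$. It preserves level-wise quasi-isomorphisms, as one sees from the filtration by simplicial degree, and it turns simplicial homotopies into chain homotopies. Axiom $\mathbf{(D\,2)}$ follows, because the two iterated total complexes are isomorphic.

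\textbf{Differential graded algebras:} The associative operad is admissible for every $k$ \cite{SS}, so corollary \ref{positive} applies to DG-algebras. This model category is not left proper unless all $k$-modules are flat. We recall the standard argument, which we need again below. If some module is not flat, there are modules $N_1,N_2$ with $\mathrm{Tor}_1^k(N_1,N_2)\neq0$. Put $N=N_1\oplus N_2$, and choose a projective resolution $P\rightarrow N$. We get a quasi-isomorphism of trivial square-zero extensions
$$A'=k\oplus P\longrightarrow A=k\oplus N.$$
Let $A'\rightarrow A'\langle x\rangle$ be the cofibration that freely adjoins a cycle of degree $0$. The pushout of $A'\rightarrow A$ along it is $A'\langle x\rangle\rightarrow A\langle x\rangle$. On the direct summand of words containing exactly one $x$, this is the map $A'\otimes_kA'\rightarrow A\otimes_kA$. It is not a quasi-isomorphism, because $\mathrm{Tor}_1^k(N,N)\neq0$.
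\end{ejs}

\section{Left properness and DG-categories}

We now determine the difference between realization properness and left properness.

\begin{prop}\label{leftproper}
A model category $\M$ is left proper if and only if it is realization proper and satisfies the following condition.\\[0.1cm]
$\mathbf{(C)}$ If $w:A'\rightarrow A$ is a weak equivalence and $B$ is cofibrant, then $A'\sqcup B\rightarrow A\sqcup B$ is a weak equivalence.
\end{prop}

\begin{proof}
By a result of Rezk \cite[section 2]{Re}, $\M$ is left proper if and only if the restriction $w^\ast:A/\M\rightarrow A'/\M$ is a right Quillen equivalence for every weak equivalence $w:A'\rightarrow A$. Note that $U_{A'}w^\ast=U_A$.

Assume that $\M$ is left proper. Then $\mathbf{(C)}$ holds, as $A'\rightarrow A'\sqcup B$ is a cofibration. Given $A$, take a weak equivalence $w:A'\rightarrow A$ with $A'$ cofibrant. By $\mathbf{(F\,4)}$, $w^\ast$ identifies $U_A$ with the projection $(\M_\infty)_{A'/}\rightarrow\M_\infty$. This functor preserves colimits indexed by weakly contractible categories \cite[4.4.2.9]{L1}, such as $\Delta^{\op}$.

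Conversely, assume that $\M$ is realization proper and satisfies $\mathbf{(C)}$, and let $w:A'\rightarrow A$ be a weak equivalence. On $\infty$-categories, $U_A$ and $U_{A'}$ are conservative, preserve colimits indexed by $\Delta^{\op}$, and have left adjoints $F_A$ and $F_{A'}$. These send a cofibrant $B$ to $A\sqcup B$ and $A'\sqcup B$. By the Barr--Beck--Lurie theorem, both forgetful functors are monadic. Condition $\mathbf{(C)}$ says that the comparison map $F_{A'}\rightarrow w^\ast F_A$ is invertible, so the two monads agree. Hence $w^\ast$ is an equivalence of $\infty$-categories \cite[4.7.3.16]{L2}, and so a right Quillen equivalence.
\end{proof}

Combining this with theorem \ref{main}, we see that the properness hypothesis in Dugger's theorem is necessary whenever coproducts are exact.

\begin{cor}\label{converse}
Let $\M$ be a combinatorial model category whose weak equivalences are closed under finite coproducts. Then the canonical model structure on $\sM$ exists if and only if $\M$ is left proper.
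\end{cor}

Let $\mathbf{dgCat}_k$ be the category of small DG-categories over a commutative ring $k$. We give it Tabuada's combinatorial model structure \cite{T}, whose weak equivalences are the quasi-equivalences.

\begin{thm}\label{dgcat}
The canonical model structure on $s\mathbf{dgCat}_k$ exists if and only if every $k$-module is flat.
\end{thm}

\begin{proof}
Coproducts of DG-categories are disjoint unions, so they preserve quasi-equivalences and corollary \ref{converse} applies. If every $k$-module is flat, then $\mathbf{dgCat}_k$ is left proper by \cite{Hol}. Otherwise, regard the algebras $A'$ and $A$ of examples \ref{examples} as DG-categories with one object. The map $A'\rightarrow A'\langle x\rangle$ is a pushout of a generating cofibration of $\mathbf{dgCat}_k$. The pushout of the quasi-equivalence $A'\rightarrow A$ along it is again $A'\langle x\rangle\rightarrow A\langle x\rangle$, which is not a quasi-equivalence. So $\mathbf{dgCat}_k$ is not left proper.
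\end{proof}

\begin{obs}
By remark \ref{robust}, changing the cofibrations does not help for $\mathbf{dgCat}_{\mathbb{Z}}$. On the other hand, every combinatorial model category is Quillen equivalent to a left proper combinatorial one \cite{D2}. So the existence of the canonical structure is not invariant under Quillen equivalence.
\end{obs}

\section{A proper model category without canonical structure}

A proper model category satisfies condition \textbf{I} of theorem \ref{general}. We finish by showing that it may fail condition \textbf{II}. This is related to the fact that a reflective subcategory need not come from a factorization system, a subject studied in \cite{CHK}.

Let $\mathbb{L}$ be the linearly ordered class formed by a least element $\bot$, followed by the class $\Ord$ of ordinals, followed by a copy $\{\alpha^\ast\}$ of $\Ord$ in the reverse order:
$$\bot<0<1<2<\cdots\quad\cdots<2^\ast<1^\ast<0^\ast.$$
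Every \textit{set} of elements of $\mathbb{L}$ has a supremum and an infimum. If the infimum is an ordinal, it is attained. However, the class of all $\alpha^\ast$ has no infimum.

\begin{defi}
The objects of the category $\mc{E}$ are the triples $(\ell,B,o)$, where $\ell\in\mathbb{L}$ is called the \textit{label}, $(B,\ast)$ is a pointed set, and $o\in B$ satisfies
$$o\neq\ast\iff\ell\in\Ord.$$
There are no morphisms $(\ell,B,o)\rightarrow(\ell',B',o')$ unless $\ell\leq\ell'$. In that case they are the pointed maps $f:B\rightarrow B'$ such that $f(o)=o'$ if $\ell=\ell'$, and $f(o)=\ast$ if $\ell<\ell'$.

Let $\mc{D}$ be the full subcategory of $\mathbf{Set}\times\mc{E}$ of those $(S,e)$ such that $S\neq\emptyset$ or $e$ has label $\bot$.
\end{defi}

\begin{lema}\label{bicomplete}
The categories $\mc{E}$ and $\mc{D}$ are locally small and have small limits and colimits.
\end{lema}

\begin{proof}
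Local smallness is clear. Consider a small diagram $(\ell_i,B_i,o_i)$ in $\mc{E}$.

Its limit is $(\ell,\lim B_i,o)$, where $\ell=\inf\ell_i$, and the $i$-th component of $o$ is $o_i$ if $\ell_i=\ell$ and $\ast$ otherwise. This is an object of $\mc{E}$ because an ordinal infimum is attained. The universal property follows from the definition of morphisms.

For the colimit, let $\ell=\sup\ell_i$. Let $B$ be the quotient of the colimit of the pointed sets $B_i$ by the relations $o_i=\ast$ for $\ell_i<\ell$, and $o_i=o_j$ for $\ell_i=\ell_j=\ell$. Write $B^+=B\sqcup\{o^+\}$. If $\ell$ is attained, let $o\in B$ be the common image of the $o_i$ with $\ell_i=\ell$. The colimit is
$$\begin{array}{ll}
(\ell,B,\ast)&\mbox{if }\ell\notin\Ord,\\
(\ell,B^+,o^+)&\mbox{if }\ell\in\Ord\mbox{ is not attained},\\
(\ell,B,o)&\mbox{if }\ell\in\Ord\mbox{ is attained and }o\neq\ast,\\
(\ell+1,B^+,o^+)&\mbox{if }\ell\in\Ord\mbox{ is attained and }o=\ast.
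\end{array}$$
Indeed, a cocone with vertex $(m,C,u)$ requires $m\geq\ell$, and amounts to a pointed map $B\rightarrow C$. If $\ell$ is attained, this map must send $o$ to $u$ when $m=\ell$, and to $\ast$ when $m>\ell$. In the fourth case this excludes $m=\ell$, since then $u\neq\ast$. In the second and fourth cases the image of $o^+$ is forced. So in each case the cocones correspond bijectively to the morphisms from the displayed object.

Finally, $\mc{D}$ is coreflective in $\mathbf{Set}\times\mc{E}$. The coreflection fixes $(S,e)$ if $S\neq\emptyset$, and sends $(\emptyset,(\ell,B,o))$ to $(\emptyset,(\bot,B,\ast))$. Hence $\mc{D}$ has small colimits, and its limits are the coreflections of those of $\mathbf{Set}\times\mc{E}$.
\end{proof}

\begin{thm}\label{large}
There is a proper simplicial model category $\M$, with functorial factorizations, such that the canonical model structure on $\sM$ does not exist.
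\end{thm}

\begin{proof}
Let $\M=\mc{D}^{\op}$, with the isomorphisms as weak equivalences and all maps as cofibrations and fibrations. It is proper, has functorial factorizations, and is simplicial for the discrete enrichment. Every map of $\sM$ is a Reedy cofibration. The category $\sM$ is opposite to that of cosimplicial objects of $\mc{D}$, and $\W$ corresponds to the class $\W'$ of maps that induce an isomorphism on limits. If the canonical structure existed, each map of cosimplicial objects would factor as $vu$, where $v\in\W'$ and $u$ has the left lifting property with respect to $\W'$.

Let $S$ be the cosimplicial set $S^n=\{0,\ldots,n\}$, whose limit is empty. Consider the cosimplicial objects of $\mc{D}$, with constant second component,
$$Y=\big(S,(0,\{\ast,o\},o)\big),\qquad X_\alpha=\big(S,(\alpha^\ast,\{\ast\},\ast)\big)\quad(\alpha\in\Ord).$$
There are unique maps $Y\rightarrow X_\alpha\rightarrow X_0$ which are the identity on $S$. By the description of limits in lemma \ref{bicomplete}, the limit of every $X_\alpha$ is $(\emptyset,(\bot,\{\ast\},\ast))$. Hence all the maps $X_\alpha\rightarrow X_0$ are in $\W'$.

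Suppose that $Y\rightarrow X_0$ has a factorization $Y\stackrel{u}{\rightarrow}Z\stackrel{v}{\rightarrow}X_0$ as above. There are maps in both directions between any two of the objects $Z^n$, so they all have the same label $\ell$. The map $u$ shows that $\ell\geq0$. The lifting property gives a map $Z\rightarrow X_\alpha$ for each $\alpha$, so $\ell\leq\alpha^\ast$ for each $\alpha$. Therefore $\ell$ is an ordinal.

The distinguished elements of the $Z^n$ are then different from $\ast$, and are preserved by all the cosimplicial operators. So the pointed set underlying $\lim Z$ has at least two elements. That of $\lim X_0$ has only one, which contradicts $v\in\W'$.
\end{proof}

\end{document}
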